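\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\A{\mathcal{A}}

\title{Algebraic embeddings of curves into linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex linear algebraic group of dimension at least
three without non-trivial characters. We show that homotopic algebraic
embeddings of a smooth affine curve into $G$ differ by a holomorphic
automorphism of $G$. The same holds for the cyclic quotients of $\SL_2$.
It follows that the algebraic embeddings of the affine line into any connected
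linear algebraic group are holomorphically equivalent. This settles the
remaining case $\PSL_2$.
\end{abstract}

\maketitle

\section{Introduction}

When do two closed embeddings of one affine variety into another differ by an
automorphism of the target? For a smooth affine curve in $\CC^n$, an algebraic
automorphism exists as soon as $n\geq4$, by work of Nori, Srinivas \cite{Sr}
and Kaliman \cite{Ka91}. For $n=3$ this fails for every non-rational curve
\cite{ZC}. A holomorphic automorphism of $\CC^3$ does exist, however. Kaliman
showed this for the line \cite{Ka92}, and the general case is due to Kaliman
\cite{Ka15} and to Feller and Stampfli \cite{FS}.

Less is known when the target is a linear algebraic group $G$. Feller and van
Santen \cite{FvS} proved that the embeddings of $\CC$ into a connected group $G$
are algebraically equivalent, unless the variety $G$ is the product of a torus
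with $\CC^3$, $\SL_2$ or $\PSL_2$. Lines in $\SL_2$ are holomorphically
equivalent by a theorem of Stampfli \cite{St}. To our knowledge, the question
was open for lines in $\PSL_2$, and for other curves already in $\SL_2$. The
algebraic extension theorems for flexible varieties in \cite{Ka20,KU} do not
reach curves in threefolds.

We answer the holomorphic question for all curves. Throughout, $C$ is a smooth
connected complex affine curve, embeddings are closed, and automorphisms of a
group need not respect the group law.

\begin{maintheorem*}[see Theorems~\ref{thm.three} and~\ref{thm.four}]
Let $X$ be a connected linear algebraic group of dimension at least $3$ without
non-trivial characters, or the quotient of $\SL_2$ by a finite cyclic subgroup.
For algebraic embeddings $f,g\colon C\to X$ the following are equivalent:
\begin{enumerate}
\item $f$ and $g$ induce the same homomorphism $\pi_1(C)\to\pi_1(X)$;
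\item $g=\Phi\circ f$ for a holomorphic automorphism $\Phi$ of $X$ that is
homotopic to the identity.
\end{enumerate}
\end{maintheorem*}

The group $\pi_1(X)$ is abelian and $C$ has the homotopy type of a graph.
Hence (1) says that $f$ and $g$ are homotopic, and (2) implies (1). A
three-dimensional group as in the theorem is $\SL_2$, $\PSL_2$ or unipotent. In
the last case it is $\CC^3$ as a variety, and \cite{Ka15,FS} apply. All other
cases are proved below.

\begin{corollary*}
Any two algebraic embeddings of $\CC$ into a connected linear algebraic group
differ by a holomorphic automorphism.
\end{corollary*}

Indeed, by \cite{FvS} we may assume that the variety is the product of a torus
with $\CC^3$, $\SL_2$ or $\PSL_2$. The torus component of a line is constant,
so a translation puts both lines into one fibre, where the Main Theorem applies.

Dimension three is the delicate case. There the projection of a curve along an
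additive group action has double points, and these obstruct interpolation. As in
\cite{Ka92,FS,St}, we remove this obstruction by rescaling the fibres. The
new step is a chain of five moves joining two arbitrary homotopic curves. Its
intermediate members are transcendental, but every projection we use keeps one
algebraic coordinate and is therefore proper. We make no claim about algebraic
equivalence, or about non-cyclic quotients of $\SL_2$.

\section{Holomorphic automorphisms of $\SL_2$}

Fix $m\geq1$ and let $\Gamma=\{\diag(\zeta,\zeta^{-1})\mid\zeta^m=1\}$ act on
$\SL_2$ by left multiplication. Every finite cyclic subgroup of $\SL_2$ is
conjugate to such a group. A function $\varphi$ on a $\Gamma$-space has
\emph{weight} $j$ if $\varphi(\zeta\cdot x)=\zeta^j\varphi(x)$. The entries of
the first row have weight $1$, and those of the second row have weight $-1$.
The induced action on each row and on each column is free on
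$\CC^2\setminus\{0\}$.

Let $D$ be a smooth affine curve, possibly disconnected, with a free
$\Gamma$-action. A holomorphic map $p\colon D\to\CC^2$ is called \emph{nodal} if
it is a proper immersion, its fibres have at most two points, and the two
tangent lines are distinct whenever $p(s)=p(s')$ with $s\neq s'$. We then call
$(s,s')$ a \emph{double pair} and $p(s)$ a \emph{node}. The nodes form a closed
discrete subset of $\CC^2$. The image $p(D)$ is a closed analytic curve, and near
a node it is isomorphic to the union of the two coordinate axes.

\begin{lemma}\label{lem.move}
Let $f,g\colon D\to\SL_2$ be injective equivariant holomorphic maps that have a
row or a column in common. If this row or column is a nodal map
$p\colon D\to\CC^2$, then $g=\Psi\circ f$ for an equivariant holomorphic
automorphism $\Psi$ of $\SL_2$ that is equivariantly homotopic to the identity.
\end{lemma}

\begin{proof}
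Write a matrix as $(x,y)$, where $x=(x_1,x_2)$ is the row or column in question
and $y$ is the other one. Let $w_i$ be the weight of $x_i$. Then $y_i$ has weight
$w_i+j$, where $j\in\{0,\pm2\}$ is independent of $i$. The fibres of
$(x,y)\mapsto x$ are the lines $y+\CC x$. Consider a map
\begin{equation}\label{eq.move}
(x,y)\longmapsto
\bigl(x,\;y+(\varphi_1(x)y_1+\varphi_2(x)y_2+\psi(x))\,x\bigr),
\end{equation}
where $\varphi_i$ and $\psi$ are entire functions of weights $-w_i$ and $j$. It
is equivariant, and on each fibre it is affine with slope
$1+\varphi_1x_1+\varphi_2x_2$. If the slope vanishes nowhere, it is an
automorphism. Linear interpolation in the fibres joins it to the identity.

Write $f=(p,y_f)$ and $g=(p,y_g)$. For a double pair $(s,s')$ over the node $x$,
injectivity gives
\[
y_f(s)-y_f(s')=\alpha x,\qquad y_g(s)-y_g(s')=\beta x,
\qquad\alpha,\beta\in\CC^*.
\]
The ratio $\beta/\alpha$ depends only on the $\Gamma$-orbit of $x$. Choose a
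logarithm of it for each orbit of nodes. The origin is not a node, so by
interpolating and averaging we obtain an invariant entire function $\varphi$
with $\varphi(0)=0$ and $e^{\varphi}=\beta/\alpha$ at every node. Write
$e^\varphi-1=\varphi_1x_1+\varphi_2x_2$ and replace $\varphi_i$ by its component
of weight $-w_i$. After composing $f$ with \eqref{eq.move} for $\psi=0$, we have
$\alpha=\beta$ for every double pair.

Now $y_g-y_f=hp$, where $h$ is a holomorphic function of weight $j$ on $D$ that
takes equal values on each double pair. Thus $h$ descends to $p(D)$. By
Cartan's Theorem~B there is an entire function $\psi$ with $h=\psi\circ p$, and we
may replace $\psi$ by its component of weight $j$. The map \eqref{eq.move} with
this $\psi$ and with $\varphi_1=\varphi_2=0$ carries $f$ to $g$.
\end{proof}

\section{Two general position results}

Let $X$ be as in the Main Theorem. We treat two situations together. In the
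first, $X=\Gamma\backslash\SL_2$ and $Y=\SL_2$. In the second, $X$ is a group,
$Y=X$ and $\Gamma$ is trivial. Every $\GG_a$-action on $X$ lifts to a
$\GG_a$-action on $Y$ commuting with $\Gamma$. Let $Q_r$ be the variety of
$r$-tuples of points of $Y$ lying in distinct $\Gamma$-orbits, each point being
equipped with a tangent line. An equivariant embedding $f\colon D\to Y$ assigns a
point $f_*(s)\in Q_r$ to each tuple $s\in D^r$ of points in distinct orbits.

By a \emph{family} we mean a list of $\GG_a$-actions $\rho_1,\dots,\rho_l$ on
$X$. We identify a parameter $(z_1,\dots,z_l)\in\A=\CC^l$ with the automorphism
$\rho_1(z_1)\circ\dots\circ\rho_l(z_l)$ of $Y$. The word \emph{generic} refers to
a dense Zariski open set, and \emph{almost all} refers to Lebesgue measure.

\begin{lemma}\label{lem.generic}
Every family can be extended to a family $\A$ with the following property. Let
$f\colon D\to Y$ be an equivariant algebraic embedding, let $r\leq3$, and let
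$Z\subseteq D^r$ be a locally closed set of tuples of points in distinct orbits.
Let $B\subseteq Z\times Q_r$ be a constructible set whose fibres
$B_s\subseteq Q_r$ have codimension greater than $\dim Z$. Then for generic
$\alpha\in\A$ we have $(\alpha\circ f)_*(s)\notin B_s$ for all $s\in Z$.
\end{lemma}

\begin{proof}
The tangent spaces of $X$ are spanned by the vector fields of one-parameter
unipotent subgroups, so $X$ is flexible. We use two facts from \cite{AFKKZ}.

First, the group generated by the $\GG_a$-actions on a smooth flexible affine
variety of dimension at least two is infinitely transitive, and it realizes
arbitrary differentials of determinant one at finitely many fixed points
\cite[Theorems~0.1 and~4.14, Remark~4.16]{AFKKZ}. It is therefore transitive on
the variety $O$ of triples of distinct points of $X$ with tangent lines.

Second, suppose that a group generated by a conjugation-invariant system of
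connected algebraic subgroups acts transitively on a variety $O$. Then there are
a product $\A$ of finitely many of these subgroups and a dense open subset
$\A^\circ$ such that $\A^\circ\times O\to O\times O$,
$(\alpha,\xi)\mapsto(\alpha\xi,\xi)$, is smooth \cite[Proposition~1.16]{AFKKZ}.
This property persists when further factors are appended.

Forgetting points is a smooth surjection, and $Y\to X$ is \'etale. Hence
$\A^\circ\to Q_r$, $\alpha\mapsto\alpha\xi$, is smooth for every $\xi\in Q_r$. The
pairs $(\alpha,s)\in\A^\circ\times Z$ with $(\alpha\circ f)_*(s)\in B_s$ thus form a
constructible set of dimension less than $\dim\A$.
\end{proof}

We will often use the following remark. For regular functions on a curve that
depend polynomially on parameters, having a pole at a given puncture is a
Zariski open condition on the parameters.

\begin{lemma}\label{lem.sard}
Let $u$ be a holomorphic function on $D$ that is non-constant on every
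component. Let $S\subset D$ be a finite $\Gamma$-stable set on which $du$ does not
vanish, and let $v_\lambda$, $\lambda\in\CC^N$, be a holomorphic family of
functions on $D$. Assume that
\begin{enumerate}
\item $v_\lambda|_S$ is independent of $\lambda$, and $(u,v_\lambda)$ is injective
on $S$ and on every $\Gamma$-orbit;
\item for up to three points of $D\setminus S$ in distinct orbits, the map sending
$\lambda$ to the $1$-jets of $v_\lambda$ at these points is a submersion.
\end{enumerate}
Then for almost all $\lambda$ the map $(u,v_\lambda)$ is nodal, provided it is
proper. Moreover, given countably many pairs of points in distinct orbits, none
of the pairs being contained in $S$, almost every $v_\lambda$ separates all of
these pairs.
\end{lemma}

\begin{proof}
For a pair $(s,s')$ as in the last assertion, the function
$\lambda\mapsto v_\lambda(s)-v_\lambda(s')$ is a submersion. This proves that
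assertion. By (1), only such pairs can be identified by $(u,v_\lambda)$.

The critical points of $u$ form a countable subset of $D\setminus S$. For almost
all $\lambda$, the differential $dv_\lambda$ vanishes at none of them, and no two of
them have the same image under $(u,v_\lambda)$. The remaining relevant pairs with
$u(s)=u(s')$ form a smooth curve. By Sard's theorem, $v_\lambda(s)-v_\lambda(s')$ has
only simple zeros on this curve for almost all $\lambda$. A simple zero is
precisely a double pair with distinct tangent lines.

Finally, the triples with a common value of $u$ form an analytic set of dimension
at most one. At a relevant triple, at least two points lie outside $S$. The two
equations $v_\lambda(s)=v_\lambda(s')=v_\lambda(s'')$ therefore have independent
differentials in $\lambda$, and for almost all $\lambda$ they have no solution on
that set.
\end{proof}

\section{Curves in the cyclic quotients of $\SL_2$}

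\begin{theorem}\label{thm.three}
Homotopic algebraic embeddings $C\to\Gamma\backslash\SL_2$ differ by a
holomorphic automorphism that is homotopic to the identity.
\end{theorem}

The cases $m=1$ and $m=2$ are $\SL_2$ and $\PSL_2$. We first put the first row of
an embedding into a convenient position.

\begin{lemma}\label{lem.normal}
Let $f\colon D\to\SL_2$ be an equivariant algebraic embedding and let $T\subset D$ be
finite. After composing $f$ with elements of finitely many equivariant
$\GG_a$-actions, its first row $(a,b)$ has the following properties:
\begin{enumerate}
\item $a\colon D\to\CC$ is finite and $(a,b)$ is nodal;
\item the zeros of $a$ are simple, and $b$ is injective on the set of these zeros;
\item neither $a$ nor $da$ vanishes at a point of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the second row by $(c,d)$. After right multiplication by a generic constant
matrix, $a$ or $c$ has a pole at each puncture of $D$. The action
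\[
(a,b)\longmapsto(a,b)+z\,c^{2m-2}(c,d),\qquad z\in\CC,
\]
which leaves the second row unchanged, is equivariant. For generic $z$ it gives $a$ a
pole at every puncture, so that $a$ is finite. This remains true after applying a
generic member of a family as in Lemma~\ref{lem.generic}.

For the other properties we have to avoid the following subsets of $Q_r$.
\begin{itemize}
\item For $r=1$ and a point of $T$: either $a=0$, or $da$ kills the tangent line.
Both conditions have codimension $1$.
\item For $r=1$: either $da$ and $db$ both kill the line, or $a=0$ and $da$ kills it.
Both conditions have codimension $2$.
\item For $r=2$: the first rows agree, and in addition either $a=0$ or the images of
the two lines fail to span $\CC^2$. This has codimension $3$.
\item For $r=3$: all three first rows agree. This has codimension $4$.
\end{itemize}
Lemma~\ref{lem.generic} applies in each case. Distinct points of one orbit need
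no attention, since their first rows differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.three}]
The two embeddings pull the covering $\SL_2\to\Gamma\backslash\SL_2$ back to
isomorphic $\Gamma$-coverings of $C$, and an isomorphism of finite \'etale coverings
is algebraic. We thus obtain one covering $D\to C$ and equivariant algebraic
embeddings
\[
f=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
g=\begin{pmatrix}\tilde a&\tilde b\\\tilde c&\tilde d\end{pmatrix}
\]
of $D$ into $\SL_2$. Apply Lemma~\ref{lem.normal} to $g$. Then apply it to $f$, taking
for $T$ the set of zeros and critical points of $\tilde a$. Now $a$ and $\tilde a$ have
no common zero, and both are unramified on the zero set $S$ of $a\tilde a$.

Fix a finite-dimensional space $V$ of regular functions on $C$ that realizes all
$1$-jets at any three points. For instance, take the polynomials of degree at most
five in an affine embedding of $C$. We regard its elements as invariant functions on
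$D$.

\emph{Step 1: a common lower left entry.}
Functions of weight $-1$ on $D$ are the sections of a line bundle on $C$. This bundle
is holomorphically trivial, since $C$ is an open Riemann surface. Multiplying a
trivializing section by the exponential of a suitable function on $C$, we obtain a
nowhere vanishing holomorphic function $\gamma_0$ of weight $-1$ with
\begin{equation}\label{eq.gamma}
\gamma_0=-1/b\ \text{ on }\{a=0\},\qquad
\gamma_0=-1/\tilde b\ \text{ on }\{\tilde a=0\}.
\end{equation}
The functions
\[
\gamma_\lambda=\gamma_0\exp\bigl((a\tilde a)^m\lambda\bigr),\qquad\lambda\in V,
\]
have the same properties. They are injective on orbits. By
Lemma~\ref{lem.normal}(2) they are also injective on each of the two zero sets, so
$(a,\gamma_\lambda)$ and $(\tilde a,\gamma_\lambda)$ are injective on $S$. Thus
Lemma~\ref{lem.sard} applies with $u=a$ and with $u=\tilde a$. We may choose
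$\gamma=\gamma_\lambda$, non-constant on every component, such that
\begin{equation}\label{eq.one}
\begin{gathered}
(a,\gamma)\text{ and }(\tilde a,\gamma)\text{ are nodal},\\
(a,b,\gamma)\text{ and }(\tilde a,\tilde b,\gamma)\text{ are injective}.
\end{gathered}
\end{equation}
Here properness follows from the finiteness of $a$ and $\tilde a$. For the second
line we ask $\gamma$ to separate the double pairs of $(a,b)$ and of
$(\tilde a,\tilde b)$. For those contained in $S$ this holds automatically.

\emph{Step 2: a common lower right entry.}
The space $W=Vc+Vd+\CC a^{2m-1}$ consists of regular functions of weight $-1$. Since
$c$ and $d$ have no common zero, $W$ realizes all $1$-jets at three points in distinct
orbits. Its generic member has a pole at every puncture. Apply Lemma~\ref{lem.sard}
to $u=\gamma$ and the family $W$, with the empty set in the role of $S$. We find a
finite morphism $\delta\in W$ such that
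\begin{equation}\label{eq.two}
\begin{gathered}
(\gamma,\delta)\text{ is nodal},\\
(a,\gamma,\delta)\text{ and }(\tilde a,\gamma,\delta)\text{ are injective}.
\end{gathered}
\end{equation}

\emph{Step 3: the chain.} Put
\begin{align*}
f_1&=\begin{pmatrix}a&b\\\gamma&(1+b\gamma)/a\end{pmatrix},&
f_2&=\begin{pmatrix}a&(a\delta-1)/\gamma\\\gamma&\delta\end{pmatrix},\\
g_1&=\begin{pmatrix}\tilde a&\tilde b\\\gamma&(1+\tilde b\gamma)/\tilde a\end{pmatrix},&
g_2&=\begin{pmatrix}\tilde a&(\tilde a\delta-1)/\gamma\\\gamma&\delta\end{pmatrix}.
\end{align*}
These maps are holomorphic, because $\gamma$ vanishes nowhere and satisfies
\eqref{eq.gamma}, and because the zeros of $a$ and $\tilde a$ are simple. They are
equivariant, have determinant one, and are injective by \eqref{eq.one} and
\eqref{eq.two}. Consecutive members of the sequence
\[
f,\quad f_1,\quad f_2,\quad g_2,\quad g_1,\quad g
\]
share, in this order, the nodal rows and columns
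\[
(a,b),\quad(a,\gamma),\quad(\gamma,\delta),\quad
(\tilde a,\gamma),\quad(\tilde a,\tilde b).
\]
Five applications of Lemma~\ref{lem.move} give an equivariant automorphism carrying
$f$ to $g$. It descends to the required automorphism of $\Gamma\backslash\SL_2$.
\end{proof}

\section{Curves in groups of dimension at least four}

In this section $G$ is a connected linear algebraic group of dimension $n\geq4$
without non-trivial characters. Thus $G=R\rtimes L$ with $R$ unipotent and $L$
semisimple. For holomorphic maps $F,F'\colon C\to G$ we write $F\sim F'$ if they differ
by a holomorphic automorphism of $G$ that is homotopic to the identity.

\begin{theorem}\label{thm.four}
If $f,g\colon C\to G$ are homotopic algebraic embeddings, then $f\sim g$.
\end{theorem}

An \emph{elementary pair} $(U,K)$ consists of a subgroup $K\subset G$ and a
one-dimensional unipotent subgroup $U=\{u(z)\mid z\in\CC\}$ of $K$. Here $K$ is required
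to be either the image of a non-trivial homomorphism $\SL_2\to G$ or a
one-dimensional subgroup of $R$. In both cases $K\backslash G$ and $G/K$ are affine
and of positive dimension. We fix elementary pairs $(U_j,K_j)$, $1\leq j\leq n$, such
that the Lie algebras of the $U_j$ span that of $G$. We also put
$(U_{n+j},K_{n+j})=(U_j,K_j)$.

A holomorphic map $F\colon C\to G$ is \emph{left regular} for $(U,K)$ if the induced map
$C\to U\backslash G$ is an injective immersion and the induced map
$C\to K\backslash G$ is proper. \emph{Right regular} maps are defined with $G/U$ and
$G/K$.

\begin{lemma}\label{lem.shear}
Let $h$ be a holomorphic function on $C$. If $F$ is left regular for $(U,K)$, then
$F\sim u(h)F$. If $F$ is right regular, then $F\sim Fu(h)$.
\end{lemma}

\begin{proof}
As $U$ is unipotent, $U\backslash G$ is quasi-affine. Choose invariant regular
functions $q=(q_1,\dots,q_r)$ that embed it as a locally closed subset of $\CC^r$ and
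that include generators of the coordinate ring of $K\backslash G$. Then $q\circ F$ is
a proper holomorphic embedding, so $h=H\circ q\circ F$ for an entire function $H$. The
automorphism $x\mapsto u(H(q(x)))\,x$ proves the first claim. The second is symmetric.
\end{proof}

The algebraic part of the next lemma is a classical generation property of Chevalley
groups over Dedekind rings, cf.\ \cite{Ma}. We include the short argument.

\begin{lemma}\label{lem.chain}
Let $f,g\colon C\to G$ be homotopic morphisms. There are holomorphic maps
$F_0=f,F_1,\dots,F_N=g$ such that, for each $k$, we have $F_{k+1}=u(h)F_k$ for a
holomorphic function $h$ and an elementary pair $(U,K)$ for which the map
$C\to K\backslash G$ induced by $F_k$ is algebraic.
\end{lemma}

\begin{proof}
Write the pointwise product $gf^{-1}$ as $w_Rw_L$, with factors in $R$ and $L$. The
first factor is a product of morphisms into one-dimensional subgroups of $R$. The
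second is null-homotopic, so it lifts to a morphism $w$ into the simply connected cover
$\tilde L$. We claim that $w$ is a product of morphisms into root subgroups isomorphic to
$\SL_2$.

Fix opposite Borel subgroups $B^\pm$ of $\tilde L$. Let $s_i$, $\omega_i$ and
$\iota_i\colon\SL_2\to\tilde L$ be the simple reflections, the fundamental weights and
the simple root homomorphisms. The claim holds for constant maps. After multiplying $w$
by a generic constant, we may therefore assume that $w(C)$ meets $B^-B^+$ and that the
only other Bruhat cells it meets are of the form $B^-s_iB^+$.

Let $v_i$ be a highest weight vector of weight $\omega_i$. Let $\Delta_i$ and $\Delta_i'$
be the coefficients of $wv_i$ of weights $\omega_i$ and $s_i\omega_i$. The function
$\Delta_i$ vanishes exactly where $w$ lies in $B^-s_iB^+$, and there $\Delta_i'\neq0$. So
$\Delta_i$ and $\Delta_i'\prod_{j\neq i}\Delta_j$ have no common zero. Choose regular
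functions $x,y$ with $x\Delta_i+y\Delta_i'=1$ and with $y$ divisible by
$\prod_{j\neq i}\Delta_j$. Replace $w$ by
\[
\iota_i\begin{pmatrix}x&y\\-\Delta_i'&\Delta_i\end{pmatrix}w.
\]
With the standard normalization of the weight vectors, this makes $\Delta_i=1$ and leaves
the other $\Delta_j$ unchanged. At their zeros the new factor lies in $B^-$, so the
assumption on the cells is preserved. After doing this for all $i$, the map $w$ takes
values in the product of the unipotent radicals of $B^-$ and $B^+$. The claim follows.

It remains to write a morphism
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\colon C\to\SL_2$ as a product
of holomorphic elementary matrices. The partial products then stay in one subgroup $K$,
so the map to $K\backslash G$ remains algebraic. We may assume $a\not\equiv0$. Since $c$
does not vanish at the zeros of $a$, there is a holomorphic function $\varphi$ with
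$e^\varphi\equiv c\pmod a$. Row operations now change $c$ to $e^\varphi$, then $a$ to $1$,
and then the matrix to the identity.
\end{proof}

The maps $F_k$ need not be regular. We correct this by multiplying all of them on the
right by the same map. Let $V$ be a finite-dimensional space of regular functions on $C$
that realizes all $1$-jets at any two points and contains a function $h_0$ with a pole at
every puncture. For $\lambda\in V^{2n}$ put
\[
P_\lambda=u_1(\lambda_1)\cdots u_{2n}(\lambda_{2n})\colon C\longrightarrow G.
\]

\begin{lemma}\label{lem.left}
Let $(U,K)$ be an elementary pair and let $F\colon C\to G$ be a holomorphic map whose
projection $\xi\colon C\to K\backslash G$ is algebraic. Then $FP_\lambda$ is left regular
for almost all $\lambda$.
\end{lemma}

\begin{proof}
The product map $U_1\times\dots\times U_n\to G$ is a submersion outside a hypersurface.
Hence the product map $\CC^{2n}\to G$ is a submersion outside a closed set of codimension
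at least two. For generic $\lambda$ the curve $\lambda(C)\subset\CC^{2n}$ avoids this set.
For these parameters, the values of $FP_\lambda$ at two distinct points depend
submersively on $\lambda$, and so does its $1$-jet at one point. Since
$\dim U\backslash G\geq3$, Sard's theorem shows that the map to $U\backslash G$ is an
injective immersion for almost all $\lambda$.

For properness it suffices to find, for each puncture, one $\lambda$ such that
$\xi P_\lambda$ has a pole there. If $\xi$ has a pole, take $\lambda=0$. Otherwise $\xi$
tends to a point $y\in K\backslash G$. There are an index $j$ and a regular function
$\theta$ on $K\backslash G$ with $(\partial\theta)(y)\neq0$, where $\partial$ is the vector
field of $U_j$. The expression $\theta(\xi\,u_j(zh_0))$ is a polynomial in $z$ whose linear
coefficient $h_0\cdot(\partial\theta)\circ\xi$ has a pole. So it has a pole for generic
$z$.
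\end{proof}

\begin{lemma}\label{lem.right}
For every algebraic embedding $f\colon C\to G$ there is an algebraic embedding $f'\sim f$
such that $f'\sim f'P_\lambda$ for generic $\lambda$.
\end{lemma}

\begin{proof}
Fix a puncture and an index $j$, and put $K=K_j$. We first find a product $\alpha$ of
elements of $\GG_a$-actions such that $\alpha\circ f$ is unbounded in $G/K$ near this
puncture. If the identity does not work, then $f(t)=y(t)k(t)$, where $y(t)$ is bounded and
$k(t)$ tends to infinity in $K$.

Suppose that $K$ is not normal. Then it acts on $G/K$ with finite kernel. Embed $G/K$ as a
closed orbit spanning a representation $E$. The map $K\to\End(E)$ is proper, so $k(t)pK$
is unbounded for some $p\in G$. Right multiplication by $p$ has the required property.

Suppose that $K$ is normal. Choose $i$ with $K_i\not\subseteq K$. Then $K\cap K_i$ is finite
and $KK_i$ is closed, so $K\to G/K_i$ is finite. Hence there is a regular function $q$ on
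$G/K_i$ such that $q\circ f$ has a pole at the puncture. As $U_i$ has non-trivial image in
the group $G/K$, the automorphism $x\mapsto x\,u_i(q(x))$ has the required property.

Now take a family $\A$ as in Lemma~\ref{lem.generic} that contains these finitely many
automorphisms. For $(\alpha,\lambda)\in\A\times V^{2n}$ consider
\[
f_j=(\alpha\circ f)\,u_1(\lambda_1)\cdots u_{j-1}(\lambda_{j-1}),
\qquad1\leq j\leq2n.
\]
The map $C\to G/K_j$ induced by $f_j$ is proper for generic $(\alpha,\lambda)$. Indeed, the
condition at each puncture is open, and it holds for $\lambda=0$ and a suitable $\alpha$.

Fix $\lambda$. For two distinct points of $C$, the equality of the images of $f_j$ in
$G/U_j$ is a condition of codimension $n-1\geq3$ on the values of $\alpha\circ f$. For one
point of $C$, the map to $G/U_j$ fails to be immersive only if the derivative of
$\alpha\circ f$ lies in a certain affine line of the tangent space. This is a condition of
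codimension at least $n-2\geq2$ in $Q_1$. By Lemma~\ref{lem.generic}, the map to $G/U_j$ is
an injective immersion for generic $\alpha$. This property is constructible and $\lambda$
was arbitrary, so it holds for generic $(\alpha,\lambda)$.

We can therefore fix $\alpha$ such that, for generic $\lambda$, every $f_j$ is right regular
for $(U_j,K_j)$. By Lemma~\ref{lem.shear}, the embedding $f'=\alpha\circ f$ is as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.four}]
By Lemma~\ref{lem.right} we may assume that $f\sim fP_\lambda$ and $g\sim gP_\lambda$ for
generic $\lambda$. Choose $F_0,\dots,F_N$ as in Lemma~\ref{lem.chain}. By
Lemma~\ref{lem.left}, for almost all $\lambda$ each $F_kP_\lambda$ with $k<N$ is left regular
for the elementary pair of the $k$-th step. For such a $\lambda$, Lemma~\ref{lem.shear} gives
\[
f\sim F_0P_\lambda\sim F_1P_\lambda\sim\dots\sim F_NP_\lambda\sim g.\qedhere
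\]
\end{proof}

\end{document}
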